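\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\begin{document}

\title{{\bf The optimal proportion of contractible edges on a longest cycle of a \boldmath$3$-connected graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $3$-connected graph on at least five vertices has a longest cycle $C$ with at least $(|E(C)|+2)/4$ contractible edges. We also construct arbitrarily large $3$-connected hamiltonian graphs in which every hamiltonian cycle $C$ has at most $(|E(C)|+26)/4$ contractible edges. So the largest proportion that can be guaranteed is exactly $1/4$, both for longest cycles and for hamiltonian cycles. It was known to lie between $1/6$ and $1/3$.
\end{abstract}

\section{Introduction}

An edge of a $3$-connected graph is {\em contractible} if its contraction yields a $3$-connected graph. What is the supremum $k_0$ of all $k$ such that every $3$-connected graph on at least five vertices has a longest cycle $C$ with at least $k|E(C)|$ contractible edges? (All graphs here are finite and simple.)

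By a theorem of {\sc Tutte} \cite{Tutte}, every $3$-connected graph other than $K_4$ has a contractible edge, and much is known about where such edges lie; see the survey \cite{Survey}. {\sc Dean}, {\sc Hemminger}, and {\sc Ota} showed that, except in $K_4$ and the prism, every longest cycle contains at least three of them \cite{DHO}. Infinitely many graphs have a longest cycle with exactly three \cite{AHO}, so a linear bound is possible only for a well chosen cycle. {\sc Fujita} proved such a bound for hamiltonian cycles \cite{F1} and for longest cycles \cite{F2}, and later raised the constant from $1/8$ to $1/7$ \cite{F3}. The best result that we know of is due to {\sc Egawa} and {\sc Nakamura}.

\begin{theorem}
\cite{EN}
\label{T1}
Every $3$-connected graph on at least five vertices has a longest cycle $C$ with at least $(|E(C)|+5)/6$ contractible edges.
\end{theorem}

For an upper bound, replace every vertex of a $3$-connected cubic graph by a triangle. The edges of these triangles are not contractible (cf.~\cite{KS}), and they make up two thirds of every longest cycle. Hence $1/6\leq k_0\leq 1/3$. For comparison, the analogous constant for longest paths in $2$-connected graphs is $1/2$, as {\sc Chan} has shown \cite{Chan}.

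Here we prove that $k_0=1/4$. The lower bound is Theorem \ref{T2}, and the matching construction is Theorem \ref{T3}. Neither depends on the results quoted above. The proof of the lower bound has two parts:
\begin{itemize}
\item[(a)] we choose pairwise noncrossing separators for all noncontractible edges of $C$ outside certain triangles;
\item[(b)] we show by induction that if a part of $C$ cut off by such a separator has few contractible edges, then it can be traversed in several other ways.
\end{itemize}
Only three kinds of alternative traversal are needed in (b), and the induction keeps track of how many of them are available.

\section{Contractible edges near a longest cycle}

Until the end of Section \ref{SBound}, let $G$ be a $3$-connected graph on at least five vertices. An edge of $G$ is contractible if and only if no separating set of three vertices contains both its ends. Let $C$ be a longest cycle with as many contractible edges as possible. By {\sc Dirac}'s bound on the circumference \cite{Dirac}, $|E(C)|\geq 5$. We call the contractible edges of $C$ {\em blue} and its other edges {\em red}.

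A {\em link} is a path which joins two vertices $x,y$ of $C$ and has no inner vertex on $C$; it may be a single edge. We write $x\sim y$ if such a path exists. If two links share an inner vertex, then any two of their ends are linked. The {\em weight} $\omega(R)$ of a path $R$ is $\infty$ if $R$ has a vertex outside $C$, and otherwise it is the number of contractible edges of $R$. By the choice of $C$:
\begin{itemize}
\item[$(*)$] If a path $R$ has the same ends as a subpath $Q$ of $C$, and $V(R)\cap V(C)=V(Q)$, then $\omega(R)\leq\omega(Q)$.
\end{itemize}

Our first lemma is a standard fact, closely related to {\sc Bixby}'s lemma \cite{Bixby}.

\begin{lemma}
\label{L1}
Let $xy$ be an edge of $G-\{s,t\}$ such that $G-\{s,t\}-xy$ is disconnected. If $s,t$ are adjacent, or if both components have at least two vertices, then $xy$ is contractible.
\end{lemma}

{\bf Proof.}
Suppose that $\{x,y,z\}$ separates $G$. Every component of $G-\{x,y,z\}$ has neighbors $x$ and $y$, so it contains $s$ or $t$. Hence there are just two components $K\ni s$ and $K'\ni t$, and $s,t$ are nonadjacent. By symmetry, $z$ is not in the component $A$ of $G-\{s,t\}-xy$ containing $x$. Then $N(A\cap K)\subseteq\{s,x\}$ and $N(A\cap K')\subseteq\{t,x\}$. So both intersections are empty, and $A=\{x\}$.
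\qed

\begin{lemma}
\label{L2}
Let $P$ be a subpath of $C$ whose set $I$ of inner vertices is nonempty, and let $O:=V(C)-V(P)$ be nonempty. Then there is a link between $I$ and $O$. Suppose, in addition, that all these links have the same ends, that $|I|\geq2$, and that $|O|\geq 2$ or the ends of $P$ are adjacent. Then one of these links has weight at least $1$.
\end{lemma}

{\bf Proof.}
The ends of $P$ do not separate $G$, so a link exists. Under the additional assumptions, either one of the links has weight $\infty$, or the only one is a single edge, to which Lemma \ref{L1} applies.
\qed

Let $uv$ and $vv'$ be consecutive red edges. We say that $vv'$ {\em follows} $uv$ if $u$ has degree $3$ and is adjacent to $v'$. In that case the other edge of $C$ at $u$ is blue, by Lemma \ref{L1}. If two red edges $tm,mt'$ follow each other, then we call $tmt'$ a {\em twin triangle} with {\em center} $m$. Here $t,t'$ have degree $3$, and $C$ enters and leaves the triangle by blue edges. A red edge which is in no twin triangle is {\em regular}, and a red edge which follows no edge is a {\em leader}. So every regular edge is a leader or follows a leader.

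\begin{lemma}
\label{L3}
Let $tmt'$ be a twin triangle, and let $L$ be a link from $m$ to a vertex distinct from $t,t'$. Then $\omega(tt')+\omega(L)\geq 1$.
\end{lemma}

{\bf Proof.}
Suppose that $\{t,t',z\}$ separates $G$. Each of $t,t'$ has degree $3$ and has a neighbor in every component. So there is a component $K$ in which $m$ is the only neighbor of $t$ and the only neighbor of $t'$. Then $N(K-m)\subseteq\{m,z\}$, so $K=\{m\}$ and $m$ has degree $3$. If $L$ is a single edge, then it is contractible by Lemma \ref{L1}. Otherwise, $\omega(L)=\infty$.
\qed

\section{A noncrossing system of separators}

A {\em mate} of a red edge $e$ is an element $z$ of $C-V(e)$, either an edge or a vertex of degree at least $4$ in $G$, such that $G-V(e)-z$ is disconnected. Every component of $G-V(e)-z$ meets $C$, for otherwise it would be adjacent to both ends of $e$, and $C$ could be made longer. Hence $C-V(e)-z$ consists of two nonempty paths, and they lie in distinct components.

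The same argument applies to any vertex $z$ such that $V(e)\cup\{z\}$ separates $G$, and it shows that $z$ is on $C$. If $z$ has degree $3$, then it has only one neighbor in one of the components, and the edge of $C$ to that neighbor is a mate of $e$. So every red edge has a mate. (Trading a vertex of a separator for an edge in this way also occurs in the tri-separations of {\sc Carmesin} and {\sc Kurkofka} \cite{CK}.)

An edge which is a mate is blue, by Lemma \ref{L1}. If a vertex is a mate, then its two neighbors along $C$ are nonadjacent. In particular, no vertex of a twin triangle is a mate.

Let $X$ be the vertex set of one of the two paths of $C-V(e)-z$. Write $e=vu$, where $v$ is next to $X$ on $C$, and let $w$ be the other vertex next to $X$ on $C$. The subpath $Q=w\dots vu$ of $C$ with vertex set $X\cup\{w,v,u\}$ is a {\em side} of $e$, with {\em interior} $X$, {\em terminals} $(w,v,u)$, and mate $z$. So either $z=w$, or $z$ is the first edge of $Q$. We note two properties.
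\begin{itemize}
\item[(S1)] Every link with one end in $X$ has its other end on $Q$. If $z$ is an edge, then it is the only link between $X$ and $w$.
\item[(S2)] If $X=\{a\}$, then $N(a)=\{w,v,u\}$.
\end{itemize}
For (S2), observe that a component of $G-V(C)$ adjacent to $a$ would have three neighbors among $w,a,v,u$. Two of these would be consecutive on $C$, and $C$ could be made longer.

We regard the vertices and edges of $C$ as distinct points of a circle, in their natural cyclic order. Two pairs of points {\em cross} if the four points are distinct and alternate on the circle.

\begin{lemma}
\label{L4}
One can choose a mate $z_e$ for each regular edge $e$ such that no two of the pairs $\{e,z_e\}$ cross.
\end{lemma}

{\bf Proof.}
First choose mates for the leaders, with as few crossings as possible. Suppose that $\{e,z\}$ and $\{e',z'\}$ cross. Orient $C$ such that $e=uv$, $e'=u'v'$, $z$, $z'$ occur in this order, with $u$ before $v$ and $u'$ before $v'$. Let $A'$, $M$, $A$ be the sets of vertices strictly between $v'$ and $z$, between $z$ and $z'$, and between $z'$ and $u$, respectively.

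If $v\neq u'$ then $M=\emptyset$, for otherwise deleting $z$ and $z'$ would separate $M$ from $v$, by (S1). Next, $z\neq v'$. Indeed, if $z=v'$, then $M$ is the interior of a side of $e'$; so $v=u'$, and there is no vertex strictly between $v$ and $z$, which is impossible. Symmetrically, $z'\neq u$.

Suppose that $A=\emptyset$. If $v\neq u'$, then the interior of one side of $e$ is contained in $\{z'\}$. By (S2), $z'$ is then a vertex of degree $3$, which is not allowed. If $v=u'$, then one side of $e'$ has interior $\{u\}$, so $e'$ follows $e$ by (S2), again a contradiction. Thus $A\neq\emptyset$ and, symmetrically, $A'\neq\emptyset$.

Now (S1), applied to the two sides whose interiors contain $A$, shows that deleting $V(e)$ and $z'$ separates $A$ from $v'$. So $z'$ is a mate of $e$, and likewise $z$ is a mate of $e'$. The pairs $\{e,z'\}$, $\{e',z\}$ do not cross, and any third pair crosses at most as many of them as of $\{e,z\}$, $\{e',z'\}$. This contradicts our choice, so the pairs of the leaders do not cross.

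Let now $e'=vv'$ follow the leader $e=uv$. Let $X$ be the interior of the side of $e$, with mate $z_e$, such that $v'\in X$. Since $e$ does not follow $e'$, (S2) gives $X\neq\{v'\}$. As $u$ has degree $3$, it is not linked to $X-\{v'\}$. Hence $z_e$ is a mate of $e'$, and we put $z_{e'}:=z_e$. The only point between $e$ and $e'$ is $v$, which is not a mate because $u,v'$ are adjacent. So doing this for all regular edges other than the leaders creates no crossing.
\qed

From now on these mates are fixed, and {\em side} means a side of a regular edge with respect to its chosen mate.

\section{Rerouting inside a side}

Let $Q$ be a side with interior $X$ and terminals $(w,v,u)$. A {\em route} of $Q$ is a path $R$ between two terminals such that
\[ X\subseteq V(R)\cap V(C)\subseteq V(Q), \qquad \omega(R)\geq\omega(Q), \]
and every link contained in $R$ has an end in $X$. We use three kinds of routes:
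\begin{itemize}
\item a {\em bypass} joins $w$ to $u$ and avoids $v$;
\item a {\em return} joins $v$ to $u$ and avoids $w$;
\item a {\em detour} joins $v$ to $u$ and passes through $w$.
\end{itemize}
Let $\varphi(Q)\in\{0,1,2,3\}$ be the number of kinds that occur. If the mate of $Q$ is an edge, then $Q$ has no detour, by (S1). The {\em excess} $\ex(P)$ of a subgraph $P$ of $C$ is its number of red edges minus three times its number of blue edges.

\begin{lemma}
\label{L5}
Every side $Q$ satisfies $\ex(Q)\leq\varphi(Q)-5$. In particular, $\ex(Q)\leq -2$, and $\ex(Q)\leq-3$ if the mate of $Q$ is an edge.
\end{lemma}

{\bf Proof.}
We use induction on the length of $Q$. Let $X$ and $(w,v,u)$ be as above, and put $P:=Q-u$ and $b:=\omega(Q)$. A path $R$ from $w$ to $u$ with $V(R)\cap V(C)=V(Q)$ and $\omega(R)>b$ is called an {\em improvement}. By $(*)$, there is none.

{\bf The decomposition of \boldmath$P$.}
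By Lemma \ref{L4}, every regular edge of $P$ has a side contained in $P$. The maximal ones among these sides are the {\em children} $Q_i$ of $Q$, with interiors $X_i$ and terminals $(w_i,v_i,u_i)$. Again by Lemma \ref{L4}, two children have no common edge, except that they may share an edge which is the mate of both.

A twin triangle whose red edges are on $P$ but in no child is {\em free}. Both blue edges at a free triangle are on $P$. Every red edge of $P$ belongs to a child or to a free triangle.

A {\em junction} is a vertex of $P$ which is neither an inner vertex of a child nor a vertex of a free triangle. The vertices $w$, $v$, and all $u_i$ are junctions, and so is $w_i$ if it is the mate of $Q_i$. The junctions cut $P$ into {\em segments}, each of one of the following two forms.
\begin{itemize}
\item A child whose mate is a vertex. By induction, its excess is at most $-2$.
\item A {\em thread}. This consists of $j\geq0$ free triangles alternating with $j+1$ blue edges, together with at most one child at each end. The mate of such a child is the first or the last of these blue edges, respectively, and its terminal $u_i$ is an end of the segment.
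\end{itemize}
For a child $Q_i$ in a thread, put $d_i:=-3-\ex(Q_i)$. By induction, $d_i\geq 0$ and $\varphi(Q_i)\geq 2-d_i$. In particular, if $d_i=0$ then $Q_i$ has a bypass and a return. The thread has excess $-3-j-d$, where $d$ is the sum of the $d_i$ over its children.

We have to show that
\[ \varphi(Q)\geq 6+\ex(P). \]
So we may assume that $\ex(P)\geq-5$. Then there are at most two segments.

{\bf The available links.}
Call the junctions, the vertices $v_i$, and the centers of the free triangles {\em exposed}. By (S1) and the definition of a twin triangle, every link from $u$ to $X$ ends at an exposed vertex. Likewise, a link from $v_i$ to a vertex outside $Q_i$, or from the center of a free triangle to a vertex outside that triangle, ends at $u$ or at an exposed vertex. Lemma \ref{L2} yields:
\begin{itemize}
\item[(A)] $u$ is linked to a vertex of $X$. If there is only one such vertex and $|X|\geq2$, then the link can be chosen with weight at least $1$.
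\item[(B)] $v_i$ is linked to a vertex outside $Q_i$. If there is only one such vertex, then the link can be chosen with weight at least $1$.
\end{itemize}
To check the last hypothesis of Lemma \ref{L2}, note that $|O|=1$ only if the path in question is $P$ and $V(Q)=V(C)$. In that case the other side of $vu$ has interior $\{w\}$, so $w,v$ are adjacent by (S2).

We describe paths by sequences of vertices. In such a sequence, $x\to y$ is the subpath of $Q$ between $x$ and $y$, and $x\Rightarrow y$ is a bypass or a return of a child, with ends $x,y$, traversed from $x$ to $y$. A comma stands for a link, which is taken to be an edge if its ends are consecutive on $C$ or lie in one twin triangle.

All sequences below describe paths, for the following reasons. By (S1), a component of $G-V(C)$ met by a route of $Q_i$ is not met by a route of another child, nor by a link with an end outside $Q_i$. Apart from routes of children, each sequence contains at most two links which may have inner vertices, and neither has both ends on one child. If there are two, then one ends at $u$, and the other has an end which at that stage is assumed not to be linked to $u$. So they share no inner vertex.

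{\bf Case 1.} $P$ is a child, say $P=Q_1$.

It suffices to prove $\varphi(Q)\geq\varphi(Q_1)+1$. By (B), there is a link $L$ from $v_1$ to $u$ with $\omega(L)\geq 1$.

Suppose that $(w_1,u_1)=(w,v)$. Then $Q_1$ has no bypass, since $(w\Rightarrow v,v_1,u)$ would be an improvement. The path $(w\to v_1,u)$ is a bypass of $Q$. Adding $L$ to a return of $Q_1$ gives a return of $Q$, and adding it to a detour of $Q_1$ gives a detour of $Q$.

Otherwise, $(w_1,u_1)=(v,w)$. Then $Q_1$ has no detour, since adding $L$ to it would give an improvement. The path $(v\to v_1,u)$ is a return of $Q$. If $Q_1$ has a return, then $(w\Rightarrow v_1,u)$ is a bypass of $Q$. If $Q_1$ has a bypass, then $(v\Rightarrow w,v_1,u)$ is a detour of $Q$.

{\bf Case 2.} There are two segments.

Then one of them is a child $Q_1$ with excess $-2$ and $\varphi(Q_1)=3$, and the other one, $S$, has excess $-2$ or $-3$. Let $x$ be their common end, and let $p$ and $q$ be the other ends of $Q_1$ and $S$, respectively. Put $m:=v_1$.

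For either order $y,y'$ of the ends of $Q_1$, there is a path $[y\,m]$ from $y$ to $m$ avoiding $y'$, and there is a path $[y\,y'\,m]$ from $y$ to $m$ through $y'$. These four paths are $Q_1-u_1$, a bypass extended by $u_1v_1$, a return, and a detour. All of them cover $X_1$ and have weight at least $\omega(Q_1)$. We write $[m\,y]$ for $[y\,m]$ reversed.

{\em Case 2.1.} $\ex(S)=-2$.

We need $\varphi(Q)\geq2$. Here $S$ is a child $Q_2$ with $\varphi(Q_2)=3$, and we use the same notation for it, with $m':=v_2$. We may assume that $p=w$.

If $u\sim m$, then $(v\to[x\,m],u)$ is a return and $(v\to[x\,w\,m],u)$ is a detour. So let $u\not\sim m$. Then $u\sim x$ or $u\sim m'$.

If $m\not\sim m'$, then (B) gives a link of weight at least $1$ from $m$ to $v$, so that $([w\,m],v\to x,u)$ or $([w\,x\,m],[v\,m'],u)$ is an improvement. Hence $m\sim m'$. If $u\sim x$, we obtain the bypass $([w\,m],[m'\,x],u)$ and the return $([v\,m'],[m\,x],u)$. If $u\sim m'$, we obtain the bypass $(w\to[x\,m'],u)$ and the return $(v\Rightarrow[x\,m],m',u)$.

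{\em Case 2.2.} $\ex(S)=-3$.

We need $\varphi(Q)\geq 1$. Here $S$ is a blue edge, or a child $Q_2$ with $\varphi(Q_2)\geq 2$, or the union of two children which share their mate and have a bypass and a return each. If $x=u_i$ for a child $Q_i\subseteq S$, put $\alpha:=v_i$; otherwise put $\alpha:=x$. Define $\beta$ in the same way with $q$ in place of $x$. The exposed vertices are $p,m,x,\alpha,\beta,q$, and the path $\alpha\to\beta$ contains all inner vertices and all blue edges of $S$.

If $u\sim m$, take $(q\to[x\,m],u)$. If $\beta\neq q$ and $u\sim\beta$, take $(p\to\beta,u)$. So assume that neither holds. Then $u\sim x$ or $u\sim\alpha$.

Suppose that $\alpha\neq x$ and $m\sim\alpha$. If $u\sim x$, take $(q\to\alpha,[m\,x],u)$. Otherwise $u\sim\alpha$, and the child $Q_i$ with $v_i=\alpha$ has a bypass, or it equals $S$ and has a return. Accordingly, take $(q\to w_i\Rightarrow[x\,m],\alpha,u)$ or $(p\to x\Rightarrow\alpha,u)$. Each path taken so far is a bypass or a return of $Q$.

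In the remaining situation, $m$ is linked to no vertex outside $Q_1$ other than $\beta$ and $q$. Put $y:=\beta$ if $m\sim\beta$, and $y:=q$ otherwise. Let $R$ be $([p\,m],y\to x,u)$ if $u\sim x$, and $([p\,x\,m],y\to\alpha,u)$ otherwise. If $y\neq q$, then $R$ is a bypass or a return. If $y=q$, then we can achieve $\omega(R)>b$, by (B). Since $R$ is not an improvement, it follows that $p=v$, and $R$ is a detour.

\medskip

From now on, $P$ is a single thread and is not a child. We need
\[ \varphi(Q)\geq 3-j-d. \]
If there is a child with $u_i=w$, call it $Q_1$ and put $\alpha:=v_1$; otherwise put $\alpha:=w$. If there is a child with $u_i=v$, call it $Q_2$ and put $\beta:=v_2$; otherwise put $\beta:=v$. The following holds for every $j$.
\begin{itemize}
\item[(D1)] If $Q_1$ exists and $u\sim\alpha$, then $Q$ has the return $(v\to\alpha,u)$. If, moreover, $Q_1$ has a bypass, then $Q$ has the detour $(v\to w_1\Rightarrow w,\alpha,u)$.
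\item[(D2)] If $Q_2$ exists and $u\sim\beta$, then $Q$ has the bypass $(w\to\beta,u)$. If, moreover, $u$ is linked to no other vertex of $X$, then $Q_2$ has no bypass. Indeed, $(w\to w_2\Rightarrow v,\beta,u)$ would be an improvement, by (A).
\end{itemize}

{\bf Case 3.} $j=0$.

As $X\neq\emptyset$ and $P$ is not a child, both children exist. They share one blue edge, so $\omega(Q_1)+\omega(Q_2)=b+1$. Put $\varphi_i:=\varphi(Q_i)\leq2$. It suffices to show that $\varphi(Q)\geq\varphi_1+\varphi_2-1$. By (A), (D1), and (D2), $\varphi(Q)\geq1$. So assume that $\varphi_1+\varphi_2\geq 3$.

If both children have a return, then $\alpha\not\sim\beta$, since otherwise $(w\Rightarrow\alpha,\beta\Rightarrow v,u)$ would be an improvement.

If $u$ is linked to both $\alpha$ and $\beta$, then (D1) and (D2) give $\varphi(Q)\geq2$, and $\varphi(Q)=3$ if $\varphi_1=2$. This suffices.

If $u\not\sim\alpha$, then $Q$ has a bypass and $Q_2$ has none, by (D2). So $\varphi_1=2$, $\varphi_2=1$, and both children have a return. Hence $\alpha\not\sim\beta$, and $\alpha\sim v$ by (B). Then $(v,\alpha\to\beta,u)$ is a return, and $\varphi(Q)\geq2$.

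Finally, let $u\not\sim\beta$, so that (D1) applies. If $\beta\sim w$, then $(w,\beta\to\alpha,u)$ is a bypass. Again $\varphi(Q)\geq 2$, and $\varphi(Q)=3$ if $\varphi_1=2$. Otherwise $\beta\sim\alpha$, so one child has no return. Then $\varphi_1+\varphi_2=3$ and both children have a bypass, and (D1) gives $\varphi(Q)\geq2$.

\medskip

In the last two cases we use Lemma \ref{L3} without further notice. By that lemma, a piece $(t,t',m,y)$ of a path, where $tmt'$ is a twin triangle, has weight at least $1$.

{\bf Case 4.} $j=1$.

Let $tmt'$ be the free triangle, with $t$ closer to $w$. We need $\varphi(Q)\geq2-d$, and may assume that $d\leq1$.

{\em Case 4.1.} There is no child.

Then $b=2$ and $u\sim m$. So $(w,t,t',m,u)$ is a bypass and $(v,t',t,m,u)$ is a return.

{\em Case 4.2.} There is one child.

We shall construct only bypasses and returns, so the roles of $w$ and $v$ are symmetric, and we may assume that the child is $Q_1$. Then $b=\omega(Q_1)+1$. If $u\sim\alpha$, there is a return by (D1). If $u\sim m$, then $(w\to t,t',m,u)$ is a bypass. So we may assume that $d=0$ and that exactly one of these two links exists.

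If $u\not\sim\alpha$, then $\alpha\sim v$ or $\alpha\sim m$, by (B). Hence $(v,\alpha\to t,t',m,u)$ or $(v,t',t\to\alpha,m,u)$ is a return.

If $u\not\sim m$, then $m\sim w$ or $m\sim\alpha$, by Lemma \ref{L2} with $I=\{t,m,t'\}$. Hence $(w,m,t',t\to\alpha,u)$ or $(w\Rightarrow t,t',m,\alpha,u)$ is a bypass.

{\em Case 4.3.} There are two children.

Now $b=\omega(Q_1)+\omega(Q_2)$. If $u\sim\alpha$, we are done by (D1). If $\beta$ is the only vertex of $X$ linked to $u$, then (D2) gives $\varphi(Q)\geq1$ and $d_2\geq1$, which suffices. So let $u\not\sim\alpha$ and $u\sim m$. Since $d\leq1$, at least one child has a return, and both have one if $d=0$.

Suppose that $\alpha\sim\beta$. A return of $Q_1$ gives the bypass $(w\Rightarrow\alpha,\beta\to t',t,m,u)$ of $Q$, and a return of $Q_2$ gives the return $(v\Rightarrow\beta,\alpha\to t,t',m,u)$ of $Q$. This suffices, so let $\alpha\not\sim\beta$.

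If $Q_1$ has a return, then $\alpha\not\sim v$, since $(w\Rightarrow\alpha,v\to t',t,m,u)$ would be an improvement. So $\alpha\sim m$, and $(v\to t',t\to\alpha,m,u)$ is a return of $Q$.

If $Q_2$ has a return, then $Q$ has a bypass or a detour. For $\beta\sim u$ this follows from (D2). Otherwise $\beta\sim m$ or $\beta\sim w$, and we obtain the bypass $(w\to t,t'\to\beta,m,u)$ or the detour $(v\Rightarrow\beta,w\to t,t',m,u)$.

So $\varphi(Q)$ is at least the number of children with a return, as required.

{\bf Case 5.} $j\geq 2$.

As $\ex(P)\geq-5$, we have $j=2$ and $d=0$, and we need $\varphi(Q)\geq1$. By (D1) and (D2), we may assume that $u$ is linked to no $v_i$. So $u$ is linked to the center of a free triangle. Name the ends of $P$ as $p,q$ and the triangles as $t_1m_1t_1'$, $t_2m_2t_2'$, in this order from $p$ to $q$, such that $u\sim m_2$.

If no child has $u_i=q$, take $(p\to t_2,t_2',m_2,u)$. Otherwise, put $\gamma:=v_i$ for that child. If $\gamma\sim m_2$, take $(p\to t_2,t_2'\to\gamma,m_2,u)$. If $\gamma\sim m_1$, take
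\[ (p\to t_1,t_1',m_1,\gamma\to t_2',t_2,m_2,u). \]
Each of these is a bypass or a return.

By (B), it remains to consider $\gamma\sim y$, where $y$ is $p$ or the terminal $v_k$ of a child with $u_k=p$. The path $(q\Rightarrow\gamma,y\to t_2,t_2',m_2,u)$ has weight at least $b+1$. If $y\neq p$, it is a bypass or a return. If $y=p$, then, not being an improvement, it is a detour.
\qed

\section{The lower bound}
\label{SBound}

\begin{theorem}
\label{T2}
Every $3$-connected graph on at least five vertices has a longest cycle $C$ with at least $(|E(C)|+2)/4$ contractible edges.
\end{theorem}

{\bf Proof.}
Let $C$ be as above, and let $c$ be its number of blue edges. Then $\ex(C)=|E(C)|-4c$, and we have to show that $\ex(C)\leq-2$.

Suppose that there is no regular edge. Then every maximal red subpath of $C$ has two edges, so $5\leq|E(C)|\leq3c$. Hence $\ex(C)\leq -c\leq-2$.

Otherwise, let $Q,Q'$ be the two sides of a regular edge $e$. They cover $C$, and their only common edges are $e$ and, if it is an edge, the mate $z_e$. If $z_e$ is a vertex, then Lemma \ref{L5} gives $\ex(C)=\ex(Q)+\ex(Q')-1\leq-5$. If $z_e$ is an edge, it gives $\ex(C)=\ex(Q)+\ex(Q')-1+3\leq-4$.
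\qed

\section{Hamiltonian graphs attaining one quarter}

For $n\geq1$, we construct a graph $G_n$ from a vertex $h$ and two disjoint paths
\[ U=s\,v_0v_1\dots v_n\,t \qquad\mbox{and}\qquad W=s'\,B_1B_2\dots B_n\,t', \]
where $B_i$ is the path $p_i\,y_i\,a_i\,b_i\,c_i\,x_i\,q_i$. For $1\leq i\leq n$, add the edges
\[ a_ic_i,\quad b_iq_i,\quad x_ip_i,\quad y_ih,\quad p_iv_{i-1},\quad q_iv_i. \]
Finally, add the edges $sp_1$, $s'v_0$, $tq_n$, $t'v_n$, and join $h$ to $s,s',t,t'$. The graph $G_n$ has $8n+6$ vertices, and
\[ N(s)=N(s')=\{h,v_0,p_1\}, \qquad N(t)=N(t')=\{h,v_n,q_n\}. \]

\begin{theorem}
\label{T3}
The graph $G_n$ is $3$-connected and hamiltonian, and every hamiltonian cycle $C$ of $G_n$ has at most $2n+8=(|E(C)|+26)/4$ contractible edges.
\end{theorem}

{\bf Proof.}
The graph $G_n-h$ has a cycle through all vertices but $s,s',t,t'$, and each of these has two neighbors on it. So $G_n-h$ is $2$-connected. Let $Z$ be a set of two vertices distinct from $h$. We show that $G_n-Z$ is connected.

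If $Z$ meets both $U$ and $W$, then every remaining piece of these paths contains a neighbor of $h$. If $Z\subseteq V(U)$, we use that $h$ and every vertex of $U$ have a neighbor on $W$. If $Z\subseteq V(W)$, then $V(U)\cup\{h\}$ is connected and contains a neighbor of each of $s',t',p_i,y_i,q_i$. Moreover, each of $a_i,b_i,c_i,x_i$ is joined to $p_i,y_i,q_i$ by three paths which share only their initial vertex. So $G_n$ is $3$-connected. A hamiltonian cycle is given by
\[ h\,s\,v_0\,s'\,B_1\,v_1\,B_2\,v_2\dots v_{n-1}\,B_n\,t'\,v_n\,t\,h. \]

Now let $C$ be any hamiltonian cycle. It contains $hs$ or $hs'$, for otherwise it would contain the $4$-cycle $sv_0s'p_1$. Likewise, it contains $ht$ or $ht'$. Hence it contains no edge $hy_i$, and so it contains each path $p_iy_ia_i$.

Every edge of $C$ leaving $\{y_i,a_i,b_i,c_i,x_i\}$ therefore ends at $p_i$ or $q_i$. So $C$ covers this set by a single path from $p_i$ to $q_i$. The only such path beginning with $p_iy_ia_i$ is $B_i$. Thus $B_i\subseteq C$.

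The edges $p_iy_i$, $p_ix_i$, $v_{i-1}v_i$ form a cut of $G_n-h$ which separates $\{s,s'\}$ from $\{t,t'\}$, so the path $C-h$ uses an odd number of them. It uses the first but not the second, and hence it does not use $v_{i-1}v_i$. As this holds for all $i$, the cycle $C$ contains $q_iv_i$ and $v_ip_{i+1}$ for $1\leq i<n$.

The following $6n-2$ edges of $C$ are not contractible, since each is contained in the separating set written below it:
\[
\begin{array}{ccc}
a_ib_i & b_ic_i & x_iq_i\\
\{a_i,b_i,x_i\} & \{b_i,c_i,y_i\} & \{x_i,q_i,y_i\}\\[1.5ex]
p_iy_i & q_iv_i\ \ (i<n) & v_ip_{i+1}\ \ (i<n)\\
\{p_i,y_i,q_i\} & \{q_i,v_i,h\} & \{v_i,p_{i+1},h\}
\end{array}
\]
So at most $(8n+6)-(6n-2)=2n+8$ edges of $C$ are contractible.
\qed

Theorems \ref{T2} and \ref{T3} together show that $k_0=1/4$, and that the value is the same if only hamiltonian graphs are considered.

\section{Concluding remarks}

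1. The prism attains equality in Theorem \ref{T2}. Whenever $|E(C)|\geq10$, the proof gives at least $(|E(C)|+4)/4$ contractible edges. We have not determined the best additive constant for long cycles.

2. The vertices $s,s',t,t'$ of $G_n$ serve to use up both cycle edges at $h$. They also make $G_n$ nonplanar, since $G_n-\{h,v_0,p_1\}$ has three components. So Theorem \ref{T3} does not determine the best proportion for planar graphs.

\end{document}
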